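\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\I}{\mathrm{i}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\dif}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\vphi}{\varphi}
\newcommand{\D}{\mathcal{D}}
\newcommand{\MS}{\mathcal{S}}
\newcommand{\ML}{\mathcal{L}}
\newcommand{\MK}{\mathcal{K}}
\newcommand{\MH}{\mathcal{H}}
\newcommand{\mus}{\mu_{\sigma}}
\newcommand{\mue}{\mu_{\eps}}
\newcommand{\Ps}{\Phi_{\sigma}}
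\newcommand{\Pe}{\Phi_{\eps}}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[The sharp thermodynamical restriction]{The sharp thermodynamical restriction for distributed-order time-fractional wave equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study waves in a viscoelastic medium whose constitutive law is of distributed order, with two arbitrary positive measures on $[0,1]$ as weights. Broucke and Oparnica solved the Cauchy problem under an ordering condition on these measures. We show that it is well posed in the tempered distributions if and only if the loss modulus is non-negative, and for every pair of measures we determine the optimal exponential growth rate up to an absolute factor. Whenever this rate is finite, we find the exact support of the fundamental solution and give necessary and sufficient conditions for smoothness and Gevrey regularity at the wave front. Under the ordering condition this yields the critical Gevrey order and settles the exceptional cases. Smoothing does not follow from thermodynamics alone: we construct a non-exceptional model with strictly positive loss modulus in which the signal is not even a measure at the front. The formulas for the weak wave velocities, in contrast, hold for all models with non-negative loss modulus.
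\end{abstract}

\maketitle

\section{Introduction}

Waves in a one-dimensional viscoelastic medium of distributed order are governed by an equation of motion, a constitutive law, and the definition of strain:
\begin{align}
\partial_x\sigma(x,t)&=\partial_t^2u(x,t),\nonumber\\
\int_{[0,1]}{}_0D_t^{\alpha}\sigma(x,t)\dif\mus(\alpha)&=\int_{[0,1]}{}_0D_t^{\alpha}\eps(x,t)\dif\mue(\alpha),\label{eq:law}\\
\eps(x,t)&=\partial_xu(x,t).\nonumber
\end{align}
The unknowns are the displacement $u$, the stress $\sigma$ and the strain $\eps$, and ${}_0D_t^\alpha$ is the Riemann--Liouville derivative. The weights $\mus,\mue$ are non-zero finite positive measures on $[0,1]$; we call such a pair a \emph{model}. Put
\[
\Ps(s)=\int s^\alpha\dif\mus(\alpha),\qquad \Pe(s)=\int s^\alpha\dif\mue(\alpha),\qquad E(s)=\frac{\Pe(s)}{\Ps(s)}.
\]
Eliminating $\sigma$ and $\eps$ leads to the distributed-order fractional wave equation
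\begin{equation}\label{eq:wave}
\partial_t^2u=L\ast_t\partial_x^2u,\qquad L=\ML^{-1}E,\qquad x\in\R,\quad t>0.
\end{equation}

Laws of the form \eqref{eq:law} go back to Atanackovi\'c \cite{At}. Konjik, Oparnica and Zorica \cite{KOZ} solved \eqref{eq:wave} under six conditions on $E$, recalled in Subsection \ref{sec:six}. Broucke and Oparnica \cite{BO} introduced positive measures as weights and verified these conditions under the assumption
\begin{equation}\label{T}\tag{\textbf{T}}
\mue(\alpha)\times\mus(\beta)-\mus(\alpha)\times\mue(\beta)\ \text{ is non-negative on }\{\alpha>\beta\}.
\end{equation}
They obtained existence and uniqueness of tempered solutions and showed that the fundamental solution is supported in a cone. Outside a family of exceptional models, they also proved Gevrey regularity on the boundary of the cone and computed two weak wave velocities. As they point out, \eqref{T} is sufficient but not necessary for what thermodynamics actually requires, namely a non-negative loss modulus:
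\begin{equation}\label{D}\tag{\textbf{D}}
\Im E(\I\omega)\ge0\quad\text{for all }\omega>0.
\end{equation}
We call a model satisfying \eqref{D} \emph{dissipative}.

Condition \eqref{T} makes the relaxation modulus completely monotone. For such media, and for related classes of monotone kernels, wave fronts have been studied by Hrusa and Renardy \cite{HR}, Pr\"uss \cite{Pr87,Pr}, Desch and Grimmer \cite{DG} and Hanyga \cite{H1,H2}. In particular, it is known there that a front is smooth when the attenuation grows faster than logarithmically. Dissipative models need not have a completely monotone relaxation modulus; see \cite{OZ} and Section \ref{sec:law}. What is classical in the generality of \eqref{D} is well-posedness in Hilbert spaces for kernels of positive type \cite{Pr,St}. A recent abstract sufficient condition for finite propagation speed is given in \cite{SW}.

We pursue three goals. The first is to replace \eqref{T} by a necessary and sufficient condition. We prove that \emph{the Cauchy problem for \eqref{eq:wave} is well posed in the tempered distributions if and only if \eqref{D} holds}. More generally, for every model the optimal exponential growth rate $a_0\in[0,\infty]$ of solutions satisfies
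\[
\frac{B}{2+\sqrt2}\le a_0\le\frac B2,\qquad\text{where}\quad B=\sup_{\omega>0}\bigl(-\omega\arg E(\I\omega)\bigr)
\]
(Proposition \ref{prop:rate} and Theorem \ref{th:exist}).

The second goal is to describe the fundamental solution whenever $B<\infty$, with no monotonicity assumption. We determine its support (Theorem \ref{th:support}) and characterize smoothness and Gevrey regularity at the front (Theorem \ref{th:criterion}). For a class of models containing all those of \cite{BO}, we read off the critical Gevrey order from the measures and decide which exceptional models are smooth (Theorem \ref{th:order}). The critical order was previously computed for the fractional Zener model in \cite{BOZener}. It is natural to ask whether the smoothing theorem of \cite{BO} remains true under \eqref{D}. We show that it does not, even if the loss modulus is strictly positive (Theorem \ref{th:counter}).

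The third goal is to extend the formulas for the weak velocities to all dissipative models (Theorem \ref{th:velocity}). They come from a scaling limit, which for large times is an instance of the self-similar asymptotics found by Engler \cite{En}.

After fixing notation, we collect properties of the functions $\Phi$ in Section \ref{sec:Phi}. Section \ref{sec:law} relates the loss modulus to the growth of plane waves. Section \ref{sec:exist} treats existence, uniqueness and support, Section \ref{sec:smooth} regularity, and Section \ref{sec:vel} wave velocities.

\subsection{Notation}
We write $f\lesssim g$ for $|f|\le Cg$, and $f\asymp g$ if $f\lesssim g\lesssim f$. The unit mass at $\alpha$ is $\delta_\alpha$, and $H$ is the Heaviside function. The Fourier transform is $\hat\vphi(\xi)=\int\vphi(x)\e^{-\I\xi x}\dif x$. For $\beta\ge1$, a smooth function is of Gevrey class $G^\beta$ if on each compact set its derivatives of order $n$ are bounded by $C^{n+1}n!^\beta$.

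For $a\ge0$, let $\MS'_a$ be the space of $u\in\D'(\R^2)$ which vanish for $t<0$ and satisfy $\e^{-at}u\in\MS'(\R^2)$. Thus $\MS'_0$ is the space $\MS'(\R\times\R_+)$ of \cite{KOZ,BO}. We use the standard description of its Laplace transforms (see \cite{Vl}). The transform $u\mapsto\tilde u$ with respect to $t$ is a bijection from $\MS'_a$ onto the holomorphic maps $\{\Re s>a\}\to\MS'(\R)$ which satisfy, for some $n$,
\begin{equation}\label{eq:LT}
|\langle\tilde u(s),\vphi\rangle|\lesssim\|\vphi\|_n(1+|s|)^n\bigl(1+(\Re s-a)^{-n}\bigr),\qquad \|\vphi\|_n=\max_{j\le n}\sup_x(1+|x|)^n|\vphi^{(j)}(x)|.
\end{equation}
The scalar version of this statement describes the space $\MS'_+$ of tempered distributions supported in $[0,\infty)$. Convolution in $t$ with an element of $\MS'_+$ corresponds to multiplication.

\subsection{The Cauchy problem and the six conditions}\label{sec:six}
As in \cite{KOZ,BO}, the Cauchy problem with data $u_0,v_0\in\MS'(\R)$ is the equation
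\begin{equation}\label{eq:CP}
\partial_t^2u-L\ast_t\partial_x^2u=u_0(x)\delta'(t)+v_0(x)\delta(t).
\end{equation}
The solution with data $(u_0,v_0)=(\delta,0)$ is denoted by $K$ and called the fundamental solution. Set
\[
\Psi(s)=\sqrt{\Ps(s)/\Pe(s)},\qquad\kappa(s)=s\Psi(s),
\]
with $\Psi>0$ on the positive axis. The conditions of \cite{KOZ}, in the form used in \cite{BO}, are as follows.
\begin{enumerate}[label=\textbf{(A\arabic*)}]
\item $E$ is the Laplace transform of an element of $\MS'_+$.
\item $\kappa(s)^2\notin(-\infty,0]$ for $\Re s>0$.
\item $1/E$ is the Laplace transform of an element of $\MS'_+$.
\item $\Psi$ has no branch points in $|\arg s|\le\pi$ other than $0$ and $\infty$.
\item $\Psi(s)$ tends to some $k\ge0$ as $|s|\to\infty$, uniformly in $|\arg s|\le\pi$.
\item $\kappa(s)\to0$ as $s\to0$.
\end{enumerate}

\section{The symbol of a distributed-order derivative}\label{sec:Phi}

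Let $\mu$ be a non-zero finite positive measure on $[0,1]$, and put
\[
\Phi(s)=\int s^\alpha\dif\mu(\alpha),\qquad m=\min\supp\mu,\qquad M=\max\supp\mu.
\]
Subscripts $\sigma$ and $\eps$ will refer to the measures $\mus$ and $\mue$. The first lemma is a variant of \cite[Lemma 2.1]{BO}.

\begin{lemma}\label{lem:sector}
Let $s=R\e^{\I\theta}$ with $R>0$ and $|\theta|<\pi$. Then $\arg\Phi(s)$ lies between $0$ and $\theta$, and
\[
\cos(\theta/2)\Phi(R)\le|\Phi(s)|\le\Phi(R),\qquad\Bigl|\frac{s\Phi'(s)}{\Phi(s)}-\frac12\Bigr|\le\frac1{2\cos(\theta/2)}.
\]
Moreover, $\min(1,R)\le\Phi(R)/\Phi(1)\le\max(1,R)$.
\end{lemma}
\begin{proof}
All the numbers $s^\alpha$ lie in the convex cone spanned by $1$ and $s$, and $\Re(\e^{-\I\theta/2}s^\alpha)\ge R^\alpha\cos(\theta/2)$. Also $s\Phi'(s)-\Phi(s)/2=\int(\alpha-1/2)s^\alpha\dif\mu$ has modulus at most $\Phi(R)/2$. The last assertion is clear.
\end{proof}

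\begin{lemma}\label{lem:rv}
As $R\to\infty$ we have $R^{M-o(1)}\lesssim\Phi(R)\lesssim R^M$. Furthermore,
\[
\lim_{R\to\infty}\frac{\Phi(Rz)}{\Phi(R)}=z^M,\qquad\lim_{R\to0}\frac{\Phi(Rz)}{\Phi(R)}=z^m,
\]
uniformly for $|\arg z|\le\pi$ and $|z|$ in compact subsets of $(0,\infty)$.
\end{lemma}
\begin{proof}
For $R\ge1$ and $\epsilon>0$ we have $\Phi(R)\ge\mu([M-\epsilon,M])R^{M-\epsilon}$, while the orders $\alpha\le M-2\epsilon$ contribute $O(R^{M-2\epsilon})$ to $\Phi(R)$. Hence the probability measures $R^\alpha\dif\mu(\alpha)/\Phi(R)$ converge weakly to $\delta_M$ as $R\to\infty$. In the same way they converge to $\delta_m$ as $R\to0$. Now integrate the equicontinuous functions $\alpha\mapsto z^\alpha$ against them.
\end{proof}

For signed measures we need a classical fact of Lerch type, whose proof we recall.

\begin{lemma}\label{lem:lerch}
Let $\nu$ be a compactly supported finite signed measure. If $\int R^\alpha\dif\nu(\alpha)=O(R^c)$ as $R\to\infty$, then $\supp\nu\subseteq(-\infty,c]$.
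\end{lemma}
\begin{proof}
The function $f(z)=\int_{(c,\infty)}\e^{(\alpha-c)z}\dif\nu(\alpha)$ is entire of exponential type. It is bounded for $\Re z\le0$ and, by hypothesis, on the positive axis. By the Phragm\'en--Lindel\"of principle it is bounded in the two remaining quadrants, so it is constant. Letting $z\to-\infty$ gives $f=0$, and therefore $\nu$ vanishes on $(c,\infty)$.
\end{proof}

\section{The constitutive law}\label{sec:law}

By Lemma \ref{lem:sector}, the functions $E$, $\Psi$ and $\kappa$ are holomorphic and free of zeros on $\C\setminus(-\infty,0]$. They are positive on $(0,\infty)$, and $|\arg E(s)|\le|\arg s|$. The same lemma gives
\begin{align}
|\Psi(s)|^{\pm1}&\lesssim\max\bigl(|s|^{1/2},|s|^{-1/2}\bigr)&&\text{for }|\arg s|\le3\pi/4,\label{eq:Psibound}\\
|E'(s)/E(s)|&\le\sqrt2/|s|&&\text{for }|\arg s|\le\pi/2.\label{eq:logder}
\end{align}
In particular (A1) and (A3) hold for every model, so $L$ is well defined.

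\subsection*{Thermodynamical restriction}
The \emph{loss angle} is $\vartheta(\omega)=\arg E(\I\omega)\in[-\pi/2,\pi/2]$, for $\omega>0$. It has the same sign as
\begin{equation}\label{eq:V}
V(\omega)=\Im\bigl(\Pe(\I\omega)\overline{\Ps(\I\omega)}\bigr)=\int_{[0,2]}\omega^\gamma\dif\Lambda(\gamma).
\end{equation}
Here $\Lambda$ is the image of the signed measure $\sin(\pi(\alpha-\beta)/2)\dif\mue(\alpha)\dif\mus(\beta)$ under the map $(\alpha,\beta)\mapsto\alpha+\beta$. Condition \eqref{D} says that $V\ge0$, whereas \eqref{T} forces $\Lambda\ge0$. We measure the failure of \eqref{D} by
\[
B=\sup_{\omega>0}\bigl(-\omega\vartheta(\omega)\bigr)\in[0,\infty].
\]
Thus \eqref{D} means $B=0$, and $B<\infty$ means $\liminf_{\omega\to\infty}\omega\vartheta(\omega)>-\infty$.

\begin{lemma}\label{lem:min}
If $B<\infty$, then $\arg E(s)\ge-B/|s|$ for $0\le\arg s\le\pi/2$.
\end{lemma}
\begin{proof}
The function $h(s)=\arg E(s)+B\Im(-1/s)$ is harmonic and bounded from below in the open first quadrant. It vanishes on the positive real axis, and $h(\I\omega)=\vartheta(\omega)+B/\omega\ge0$. The minimum principle for functions bounded from below allows the two exceptional boundary points $0$ and $\infty$. Hence $h\ge0$.
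\end{proof}

A plane wave $\e^{st+\I\xi x}$ obeys the dispersion relation $s^2+\xi^2E(s)=0$. Let
\[
a_0=\sup\bigl(\{0\}\cup\{\Re s:\ \Re s>0,\ s^2+\xi^2E(s)=0\text{ for some }\xi\in\R\}\bigr).
\]
The roots in this definition are the points at which $\kappa$ is purely imaginary. Since $\kappa>0$ on the positive axis, we have for every $a\ge0$
\begin{equation}\label{eq:a0}
a\ge a_0\quad\Longleftrightarrow\quad\Re\kappa(s)>0\ \text{ whenever }\Re s>a.
\end{equation}

\begin{proposition}\label{prop:rate}
For every model, $B/(2+\sqrt2)\le a_0\le B/2$.
\end{proposition}
\begin{proof}
By symmetry it suffices to consider $s=x+\I y$ with $x,y>0$. There $\arg\kappa=\arg s-\frac12\arg E$ lies in $(0,3\pi/4)$. Therefore
\begin{equation}\label{eq:angle}
\Re\kappa(s)>0\quad\Longleftrightarrow\quad\arg E(s)>-2\arctan(x/y).
\end{equation}
If $x>B/2$, then Lemma \ref{lem:min} gives $\arg E(s)>-2x/|s|\ge-2\arctan(x/y)$. Hence $a_0\le B/2$.

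Conversely, let $x>a_0$. Integrating \eqref{eq:logder} from $\I y$ to $x+\I y$ and using \eqref{eq:angle}, we get
\[
\vartheta(y)\ge\arg E(x+\I y)-\sqrt2\,x/y\ge-(2+\sqrt2)x/y
\]
for all $y>0$. So $B\le(2+\sqrt2)x$, and we let $x$ decrease to $a_0$.
\end{proof}

\subsubsection*{Special cases}
By Lemma \ref{lem:rv},
\begin{equation}\label{eq:theta}
\lim_{\omega\to\infty}\vartheta(\omega)=\frac\pi2(M_\eps-M_\sigma),\qquad\lim_{\omega\to0}\vartheta(\omega)=\frac\pi2(m_\eps-m_\sigma).
\end{equation}
Hence $B<\infty$ whenever $M_\sigma<M_\eps$, and $B=\infty$ whenever $M_\sigma>M_\eps$.

For $E(s)=1+c/s$ with $c>0$ we have $B=c$, and the dispersion relation has roots $\I\xi+c/2+O(1/\xi)$ as $\xi\to\infty$. The upper bound in Proposition \ref{prop:rate} is therefore attained.

The gap between \eqref{T} and \eqref{D} already appears for
\begin{equation}\label{eq:example}
\mus=\delta_0+c\,\delta_{2/3},\qquad\mue=c\,\delta_{1/3}+\delta_1,\qquad c>0.
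\end{equation}
Here \eqref{T} fails at $(\alpha,\beta)=(2/3,1/3)$ for every $c$. However,
\[
V(\omega)=\frac\omega2\bigl(c(\omega^{2/3}+\omega^{-2/3})+2-c^2\bigr),
\]
so \eqref{D} holds exactly when $c\le1+\sqrt3$. Moreover, $\Im E(\e^{\I\pi})$ has the sign of $2-c$. For $c>2$, then, $E$ does not preserve the upper half-plane, and so the relaxation modulus $\ML^{-1}(E(s)/s)$ is not completely monotone.

\section{Existence and uniqueness of solutions}\label{sec:exist}

\begin{theorem}\label{th:exist}
Let $\mus,\mue$ be any non-zero finite positive measures on $[0,1]$, and let $a\ge0$. The Cauchy problem \eqref{eq:CP} has at most one solution in $\MS'_a$, and the following are equivalent.
\begin{enumerate}[label=\textup{(\roman*)}]
\item It has a solution in $\MS'_a$ for all $u_0,v_0\in\MS'(\R)$.
\item It has a solution in $\MS'_a$ for $(u_0,v_0)=(\delta,0)$.
\item $a\ge a_0$.
\end{enumerate}
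In particular, \eqref{eq:CP} is uniquely solvable in $\MS'(\R\times\R_+)$ for all tempered data if and only if \eqref{D} holds. It is so in some $\MS'_a$ if and only if $B<\infty$.
\end{theorem}
\begin{proof}
For $u\in\MS'_a$, equation \eqref{eq:CP} is equivalent to
\begin{equation}\label{eq:ODE}
\bigl(\kappa(s)^2-\partial_x^2\bigr)\tilde u(s)=\Psi(s)^2(su_0+v_0),\qquad\Re s>a.
\end{equation}
When $\Re\kappa(s)>0$, the operator on the left is invertible on $\MS'(\R)$, and the only tempered solution is
\begin{equation}\label{eq:sol}
\tilde u(s)=\tilde K(\cdot,s)\ast_x(u_0+v_0/s),\qquad\tilde K(x,s)=\tfrac12\Psi(s)\e^{-|x|\kappa(s)}.
\end{equation}
This applies to all real $s>a$. Uniqueness follows from the identity theorem.

Clearly (i) implies (ii). Assume (ii). The solution satisfies $\tilde u(s)=\tilde K(\cdot,s)$ for real $s>a$. After testing with $\vphi\in\D(\R)$ both sides are holomorphic, so $\tilde K(\cdot,s)$ is tempered for every $s$ with $\Re s>a$. This forces $\Re\kappa(s)\ge0$, since otherwise the pairings with the translates of a suitable test function would grow exponentially. The harmonic function $\Re\kappa$ is positive on the real axis, hence on the whole half-plane by the minimum principle. By \eqref{eq:a0} we obtain (iii).

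Assume (iii). Then $\Re\kappa$ is a positive harmonic function on $\Re s>a$, and Harnack's inequality gives
\[
\Re\kappa(s)\ge\Re\kappa(a+1)\,\frac{\Re s-a}{|s-a+1|^2}.
\]
For $\vphi\in\MS(\R)$ we have
\[
\|\e^{-\kappa|\cdot|}\ast\vphi\|_n\le\|\vphi\|_n\int_\R(1+|x|)^n\e^{-|x|\Re\kappa}\dif x\lesssim\|\vphi\|_n\bigl(1+(\Re\kappa)^{-n-1}\bigr).
\]
Together with \eqref{eq:Psibound}, these estimates show that the holomorphic map \eqref{eq:sol} satisfies \eqref{eq:LT} with a larger $n$. Its inverse Laplace transform lies in $\MS'_a$ and solves \eqref{eq:CP}. This proves (i).

The last two assertions follow from Proposition \ref{prop:rate}.
\end{proof}

In \cite{BO}, condition (A5) is obtained from a local comparison of the two measures, which relies on \eqref{T}. It is in fact a consequence of well-posedness.

\begin{lemma}\label{lem:limit}
Suppose that $B<\infty$. Then \textup{(A5)} holds for some $k\in[0,\infty)$, and $k>0$ implies $M_\sigma=M_\eps$. The real part of $b(s)=\kappa(s)-ks$ is bounded from below on $\Re s\ge0$.
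\end{lemma}
\begin{proof}
We apply the Herglotz representation to the positive harmonic function $\Re\kappa$ on $\Re s>a_0$. It shows that $k=\lim_{R\to\infty}\kappa(R)/R=\lim_{R\to\infty}\Psi(R)$ exists in $[0,\infty)$, and that
\[
\Re\kappa(s)\ge k(\Re s-a_0),\qquad\Re s>a_0.
\]
By Lemma \ref{lem:rv}, $\Psi(Rz)/\Psi(R)\to z^{(M_\sigma-M_\eps)/2}$ uniformly for $1\le|z|\le2$ and $|\arg z|\le\pi$. If $k=0$, this gives (A5) at once. If $k>0$, taking $z=2$ shows that $M_\sigma=M_\eps$, and (A5) follows again.

We have seen that $\Re b\ge-ka_0$ for $\Re s>a_0$. By \eqref{eq:logder} and (A5), the derivative $\kappa'=\Psi\cdot(1-sE'/(2E))$ is bounded for $\Re s\ge0$, $|s|\ge1$. By \eqref{eq:Psibound}, $\kappa$ is bounded on bounded subsets of $\Re s\ge0$. So $\Re b$ is also bounded from below on the strip $0\le\Re s\le a_0$.
\end{proof}

Following \cite{BO}, we put $\tau=k^2$, and we call a model \emph{proper fractional} if one of its measures gives positive mass to $(0,1)$.

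\begin{corollary}\label{cor:six}
A proper fractional model satisfies \textup{(A1)--(A6)} if and only if it satisfies \eqref{D}.
\end{corollary}
\begin{proof}
Conditions (A1) and (A3) always hold. So does (A6), since Lemmas \ref{lem:sector} and \ref{lem:rv} give $\Psi(s)\lesssim|s|^{-1/2}$ near $0$, uniformly in $|\arg s|\le\pi$. Condition (A2) says that $a_0=0$, which is equivalent to \eqref{D}. By Lemma \ref{lem:limit}, \eqref{D} implies (A5).

For (A4) we exclude zeros of $\Ps$ and $\Pe$ with $\arg s=\pm\pi$. Taking imaginary parts shows that such a zero occurs only for a measure $c_0\delta_0+c_1\delta_1$ with $c_0,c_1>0$. The other measure must then give mass to $(0,1)$. If $\mus$ is the measure of this form, then
\[
V(\omega)=c_0\Im\Pe(\I\omega)-c_1\omega\Re\Pe(\I\omega).
\]
This is negative for large $\omega$, because $\Pe(\I\omega)=O(\omega)$ and $\Re\Pe(\I\omega)\to\infty$. If it is $\mue$, then
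\[
V(\omega)=c_1\omega\Re\Ps(\I\omega)-c_0\Im\Ps(\I\omega).
\]
This is negative for small $\omega$, because $\Im\Ps(\I\omega)/\omega\to\infty$. Both cases contradict \eqref{D}.
\end{proof}

The next theorem does not use (A4), so it covers the classical mechanical models as well. Let $\MH$ consist of the two rays $\arg s=\pm3\pi/4$, oriented upwards.

\begin{theorem}\label{th:support}
Suppose that $B<\infty$. Then $x\mapsto K(x,\cdot)$ is a continuous map into $\MS'(\R)$, and $K$ is supported in $\{t\ge k|x|\}$. For $t>k|x|$ we have $K(x,t)=\MK(|x|,t)$, where
\begin{equation}\label{eq:Hankel}
\MK(z,t)=\frac1{4\pi\I}\int_{\MH}\Psi(s)\e^{ts-z\kappa(s)}\dif s
\end{equation}
is real analytic on the half-plane $\{(z,t):t>kz\}$. Unless $E$ is constant,
\[
\supp K=\{(x,t):t\ge k|x|\}.
\]
\end{theorem}
\begin{proof}
Write $\tilde K(x,s)=\e^{-k|x|s}F_x(s)$ with $F_x=\frac12\Psi\e^{-|x|b}$. By Lemma \ref{lem:limit} and \eqref{eq:Psibound}, we have $F_x(s)\lesssim1+|s|^{-1/2}$ on $\Re s\ge0$, locally uniformly in $x$. Hence $F_x$ is the Laplace transform of some $f_x\in\MS'_+$. The Fourier transform of $f_x$ is the locally integrable function $F_x(\I\omega)$, and $f_x$ depends continuously on $x$. Since $K(x,t)=f_x(t-k|x|)$, the first assertions follow.

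The second primitive of $f_x$ in $\MS'_+$ is the function
\[
\frac1{2\pi\I}\int_{1-\I\infty}^{1+\I\infty}F_x(s)\e^{ts}\,\frac{\dif s}{s^2}.
\]
Fix $t>0$ and consider $F_x(s)\e^{ts}$ for $|s|\ge1$. It is bounded on the strip $0\le\Re s\le1$. It is also bounded on $\MH$, because $b(s)=o(|s|)$. Being of exponential type, it is bounded in the sectors $\pi/2\le|\arg s|\le3\pi/4$ by the Phragm\'en--Lindel\"of principle. We may therefore bend the line of integration into $\MH$, indented to the right of the origin. Differentiate twice in $t$ and remove the indentation, using $F_x(s)\lesssim|s|^{-1/2}$ near $0$. This gives $K(x,t)=\MK(|x|,t)$ for $t>k|x|$.

On $\MH$ we have $\Re s=-|s|/\sqrt2$, and $|b(s)|\le\epsilon|s|+C_\epsilon$ for every $\epsilon>0$. The exponent in \eqref{eq:Hankel} equals $(t-kz)s-zb(s)$. So the integral converges uniformly in a complex neighborhood of each real point with $t>kz$, and $\MK$ is analytic.

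Finally, suppose that $K$ vanishes on a non-empty open subset of $\{t>k|x|\}$. Then $\MK=0$ identically, so $f_0$ is supported at the origin and $\Psi=2F_0$ is a polynomial. By Lemma \ref{lem:limit} it is constant.
\end{proof}

We record an estimate for later use. Fix $x$ and $\epsilon>0$, and let $t'=t-k|x|\ge\epsilon$. On $\MH$, the real part of the exponent in \eqref{eq:Hankel}, with $z=|x|$, is at most $C-t'|s|/2$. Hence, with $C$ depending on $x$ and $\epsilon$,
\begin{equation}\label{eq:tail}
|\partial_t^nK(x,t)|\le C\int_0^\infty(1+r^{-1/2})r^n\e^{-t'r/2}\dif r\le C_1^{n+1}n!\,(t')^{-n-1/2},\qquad n\ge0.
\end{equation}

\section{Smoothness of the fundamental solution}\label{sec:smooth}

By Theorem \ref{th:support}, $K$ is analytic away from the axis $x=0$ and the \emph{front} $t=k|x|$. Its behavior at the front is governed by the \emph{attenuation}
\[
A(\omega)=\Re\kappa(\I\omega)=\omega|\Psi(\I\omega)|\sin(\vartheta(\omega)/2),\qquad\omega>0.
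\]
Indeed, the Fourier transform of $K(x,\cdot)$ is $\tilde K(x,\I\omega)$, and
\begin{equation}\label{eq:FT}
|\tilde K(x,\pm\I\omega)|=\tfrac12|\Psi(\I\omega)|\e^{-|x|A(\omega)},\qquad\omega^{-1/2}\lesssim|\Psi(\I\omega)|\lesssim1\quad(\omega\ge1).
\end{equation}
For dissipative models, $\sin(\vartheta/2)\asymp\sin\vartheta=V(\omega)/|\Ps(\I\omega)\Pe(\I\omega)|$. Lemma \ref{lem:sector} then expresses $A$ directly in terms of the measures:
\begin{equation}\label{eq:A}
A(\omega)\asymp\frac{\omega V(\omega)}{\Ps(\omega)^{1/2}\Pe(\omega)^{3/2}}.
\end{equation}

\begin{theorem}\label{th:criterion}
Suppose that $B<\infty$. The following are equivalent.
\begin{enumerate}[label=\textup{(\roman*)}]
\item $K$ is $C^\infty$ on $\{x\ne0\}$.
\item For some $x\ne0$, $K(x,\cdot)$ is $C^\infty$ near $t=k|x|$.
\item $A(\omega)/\log\omega\to\infty$ as $\omega\to\infty$.
\end{enumerate}
For $\beta\ge1$ the same equivalence holds with $C^\infty$ replaced by $G^\beta$ and \textup{(iii)} replaced by $\liminf_{\omega\to\infty}\omega^{-1/\beta}A(\omega)>0$.
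\end{theorem}
\begin{proof}
Assume (iii). By \eqref{eq:FT} and the bound $\kappa(\I\omega)\lesssim1+|\omega|$, we may differentiate
\[
K(x,t)=\frac1{4\pi}\int_\R\Psi(\I\omega)\e^{\I\omega t-|x|\kappa(\I\omega)}\dif\omega
\]
arbitrarily often under the integral sign when $x\ne0$. In the Gevrey case, the derivatives of order $n$ are bounded on compact subsets of $\{x\ne0\}$ by
\[
C^{n+1}\Bigl(1+\int_1^\infty\omega^n\e^{-c\omega^{1/\beta}}\dif\omega\Bigr)\le C_1^{n+1}n!^\beta.
\]
This proves (i), and (i) trivially implies (ii).

Assume (ii). The function $K(x,\cdot)$ vanishes before the front, is smooth across it, and satisfies \eqref{eq:tail} behind it. Hence $\partial_t^nK(x,\cdot)\in L^1(\R)$ for all $n\ge1$. By \eqref{eq:FT},
\[
\omega^{n-1/2}\e^{-|x|A(\omega)}\lesssim\|\partial_t^nK(x,\cdot)\|_{L^1},\qquad\omega\ge1,
\]
with an implied constant independent of $n$. As $n$ is arbitrary, (iii) follows. In the Gevrey case the right-hand side is at most $C^{n+1}n!^\beta$. Choosing $n=\lfloor(\omega/(\e C))^{1/\beta}\rfloor$ gives $|x|A(\omega)\ge n-O(\log\omega)$, as required.
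\end{proof}

We now translate this criterion into properties of the measures. Let the model be dissipative, with $E$ non-constant. Then $M_\sigma\le M_\eps$ by \eqref{eq:theta}. The signed measure $\mu_*=\mus-\tau\mue$ is non-zero, and we put
\begin{equation}\label{eq:eta}
N=\max\supp\mu_*,\qquad\eta=1+N-\frac{M_\sigma+M_\eps}2.
\end{equation}
If $\tau=0$, then $\eta=1-(M_\eps-M_\sigma)/2$. If $\tau>0$, then $\eta=1+N-M_\eps$. In both cases $0\le\eta\le1$.

We shall use the Kramers--Kronig relation
\begin{equation}\label{eq:KK}
\Psi(R)^2-\tau=\frac2\pi\int_0^\infty\frac{\omega}{\omega^2+R^2}\,\frac{V(\omega)}{|\Pe(\I\omega)|^2}\dif\omega,\qquad R>0.
\end{equation}
To obtain it, apply the residue theorem in the right half-plane to $s(\Psi(s)^2-\tau)/(s^2-R^2)$. This function is bounded near $0$ and is $o(1/|s|)$ at infinity, and $-\Im\Psi(\I\omega)^2=V(\omega)/|\Pe(\I\omega)|^2\ge0$.

\begin{lemma}\label{lem:top}
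If the model is dissipative and $E$ is not constant, then $\Lambda\ne0$ and $\max\supp\Lambda=M_\eps+N$.
\end{lemma}
\begin{proof}
Since the sine is odd, $\Lambda$ does not change when $\mus$ is replaced by $\mu_*$. Hence $\supp\Lambda\subseteq[0,M_\eps+N]$. Note that $M_\eps>0$, as $E$ is not constant, and that $N\le M_\eps$.

Suppose that $M_\eps+N\notin\supp\Lambda$. Choose $c\in(0,M_\eps+N)$ with $\supp\Lambda\subseteq[0,c)$, and put $p=c-2M_\eps\in(-2,0)$. By Lemmas \ref{lem:sector} and \ref{lem:rv}, the quotient $V(\omega)/|\Pe(\I\omega)|^2$ is $O(\omega^p)$ for $\omega\ge1$. By \eqref{eq:Psibound} it is $O(1/\omega)$ for $\omega\le1$. So \eqref{eq:KK} gives $\Psi(R)^2-\tau=O(R^p)$ as $R\to\infty$, and
\[
\int R^\alpha\dif\mu_*(\alpha)=\Pe(R)\bigl(\Psi(R)^2-\tau\bigr)=O(R^{c-M_\eps}).
\]
Lemma \ref{lem:lerch} yields $N\le c-M_\eps$, a contradiction.
\end{proof}

\begin{theorem}\label{th:order}
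Let the model be dissipative, with $E$ non-constant, and let $\eta$ be given by \eqref{eq:eta}.
\begin{enumerate}[label=\textup{(\alph*)}]
\item We have $\limsup_{\omega\to\infty}\log A(\omega)/\log\omega=\eta$. If $\beta\eta<1$, then $K$ is not of class $G^\beta$ near any point of the front with $x\ne0$.
\item Suppose that $\Lambda$ is non-negative near the maximum of its support, as is the case if \eqref{T} holds or if $M_\sigma<M_\eps$. Then $K\in G^\beta(\{x\ne0\})$ whenever $\beta\eta>1$. If both measures have finite support, then $K\in G^\beta(\{x\ne0\})$ if and only if $\beta\eta\ge1$.
\item We have $\eta=0$ if and only if $M_\eps=1$ and $\mus=\tau\mue+c\,\delta_0$ with $\tau,c>0$. In that case $K$ is $C^\infty$ on $\{x\ne0\}$ if and only if
\begin{equation}\label{eq:exc}
\mue([1-h,1])=o(h)\quad\text{as }h\to0^+.
\end{equation}
\end{enumerate}
\end{theorem}
\begin{proof}
(a) By \eqref{eq:A} and Lemma \ref{lem:rv},
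\[
A(\omega)=V(\omega)\,\omega^{1-M_\sigma/2-3M_\eps/2+o(1)}.
\]
By Lemmas \ref{lem:lerch} and \ref{lem:top}, $\limsup\log V(\omega)/\log\omega=M_\eps+N$. This gives the first claim, and the second follows from Theorem \ref{th:criterion}.

(b) Under \eqref{T} we have $\Lambda\ge0$. If $M_\sigma<M_\eps$, then $N=M_\sigma$, and all pairs of orders in $\supp\mue\times\supp\mus$ whose sum is close to $M_\eps+M_\sigma$ carry a positive sine. So the hypothesis holds in both cases. Under this hypothesis, the argument of Lemma \ref{lem:rv} gives $V(\omega)=\omega^{M_\eps+N+o(1)}$, whence $A(\omega)=\omega^{\eta+o(1)}$. For finite supports, each of $V$, $\Ps$, $\Pe$ is asymptotic to its leading term, which must be positive, so $A(\omega)\asymp\omega^\eta$. Now apply Theorem \ref{th:criterion}.

(c) The equation $\eta=0$ means that $N=0$ and $M_\sigma=M_\eps=1$. Then $\tau>0$ and $\mu_*=c\,\delta_0$, where $c>0$ by \eqref{eq:KK}. The converse is clear. For such a model, Lemma \ref{lem:rv} gives $V(\omega)=c\Im\Pe(\I\omega)\sim c\Pe(\omega)$ and $\Ps(\omega)\sim\tau\Pe(\omega)$. Thus $A(\omega)\asymp\omega/\Pe(\omega)$ for large $\omega$.

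Put $y=\log\omega$ and $U(h)=\mue([1-h,1])$. By Theorem \ref{th:criterion}, $K$ is smooth on $\{x\ne0\}$ exactly when
\[
y\int\e^{-y(1-\alpha)}\dif\mue(\alpha)=y^2\int_0^\infty\e^{-yh}U(h)\dif h
\]
tends to $0$ as $y\to\infty$. The left-hand side is at least $yU(1/y)/\e$, so \eqref{eq:exc} is necessary. The right-hand side tends to $0$ if $U(h)=o(h)$, so \eqref{eq:exc} is sufficient.
\end{proof}

\subsubsection*{Special and exceptional cases}
For the fractional Zener model of order $\alpha\in(0,1)$, the critical Gevrey order is $1/\eta=1/(1-\alpha)$, in agreement with \cite{BOZener}. For the dissipative models in \eqref{eq:example} it is $6/5$. Under \eqref{T}, the regularity for $\beta\eta>1$ can also be extracted from the proof of \cite[Lemma 5.1]{BO}; part (a) shows that it cannot be improved.

The models in (c) are the exceptional models of \cite{BO} with $E$ non-constant, whose smoothness was left undecided in \cite[Remark 5.3]{BO}. They are never of Gevrey class at the front. If, for instance, $\dif\mue=(1-\alpha)^p\dif\alpha$ with $p>-1$, then the front is smooth precisely when $p>0$.

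\medskip

By (a), a dissipative model with $\eta>0$ damps some sequence of high frequencies at the rate $\omega^{\eta+o(1)}$. It may nevertheless be almost transparent along another sequence. This shows that the extra hypothesis in (b) cannot be dropped.

\begin{theorem}\label{th:counter}
For every $\alpha_0\in[0,1/2]$ there is a model with $k=1$, $\eta=5/6$ and $\Im E(\I\omega)>0$ for all $\omega>0$, which has the following property.
\begin{enumerate}[label=\textup{(\alph*)}]
\item If $\alpha_0>0$, then $K\in G^\beta(\{x\ne0\})$ if and only if $\beta\ge1/\alpha_0$.
\item If $\alpha_0=0$, then for every $x\ne0$ the distribution $K(x,\cdot)$ is not a measure in any neighborhood of $t=|x|$.
\end{enumerate}
\end{theorem}
\begin{proof}
We first construct a non-negative Laplace transform with arbitrarily large real zeros. Let $p(u)=u^{-1/2}\e^{-3/u}\cos(4/u)$ on $(0,1/6]$ and $p=0$ elsewhere. This function is bounded. Put $P(y)=\int\e^{-uy}p(u)\dif u$. Taking real parts in the formula
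\[
\int_0^\infty u^{-1/2}\e^{-w^2/u-uy}\dif u=\sqrt{\pi/y}\,\e^{-2w\sqrt y},\qquad w=2+\I,\quad y>0,
\]
we find
\begin{equation}\label{eq:P}
P(y)=\sqrt{\pi/y}\,\e^{-4\sqrt y}\cos(2\sqrt y)+O(\e^{-y/6}),\qquad y\to\infty.
\end{equation}
So $\e^{y/6}P(y)$ takes every real value at arbitrarily large $y$. For $\epsilon\in(0,1)$, the function
\[
g(y)=\e^{-y/6}\bigl(\e^{-y/6}-\epsilon P(y)\bigr)^2=\e^{-y/2}+\int_{1/6}^{1/2}\e^{-uy}q(u)\dif u
\]
is therefore non-negative on $\R$ and vanishes along a sequence $y_n\to\infty$. Here
\[
q(u)=-2\epsilon\,p(u-1/3)+\epsilon^2(p\ast p)(u-1/6)
\]
is supported in $[1/6,1/2]$ and is uniformly $O(\epsilon)$.

Next we build the model. Let $q_1(u)=q(u)/\sin(\pi u/2)$ on $[1/6,1/2]$ and $q_1=0$ elsewhere, and put
\[
Q(s)=1+\sqrt2\,s^{-1/2}+\int s^{-u}q_1(u)\dif u.
\]
Then $-\Im Q(\I\omega)=g(\log\omega)$ for all $\omega>0$. Define
\begin{align*}
\mue&=\delta_1+\mathbf 1_{[1/2,1]}\dif\alpha,\\
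\mus&=\delta_1+\sqrt2\,\delta_{1/2}+\delta_{\alpha_0}+\bigl(\mathbf 1_{[1/2,1]}+\sqrt2\,\mathbf 1_{[0,1/2]}+r\bigr)\dif\alpha,
\end{align*}
where $r(\alpha)=q_1(1-\alpha)+\int_{1/2}^1q_1(v-\alpha)\dif v$. The function $r$ is supported in $[0,5/6]$ and is uniformly $O(\epsilon)$. We fix $\epsilon$ so small that $\mus$ is a positive measure. Multiplying out shows that $\Ps(s)=Q(s)\Pe(s)+s^{\alpha_0}$, that is,
\[
\Psi(s)^2=Q(s)+s^{\alpha_0}/\Pe(s).
\]
In particular $\Psi(s)\to1$ at infinity.

The function $\Pe(s)s^{-\alpha_0}=\int s^{\alpha-\alpha_0}\dif\mue$ involves only exponents in $[0,1]$, and it is asymptotic to $s^{1-\alpha_0}$ at infinity. Its imaginary part at $s=\I\omega$ is positive. Consequently
\[
-\Im\Psi(\I\omega)^2=g(\log\omega)+W(\omega),
\]
where $W(\omega)>0$ for all $\omega>0$ and $W(\omega)\asymp\omega^{\alpha_0-1}$ for large $\omega$. Hence $\Im E(\I\omega)>0$ for all $\omega>0$. Since $\Psi\to1$,
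\[
A(\omega)=-\omega\Im\Psi(\I\omega)\asymp\omega g(\log\omega)+\omega^{\alpha_0}\qquad\text{for large }\omega.
\]
By \eqref{eq:P} and Theorem \ref{th:order}(a) we have $\eta=5/6$. On the other hand, $A(\omega)\gtrsim\omega^{\alpha_0}$ for large $\omega$, and $A(\omega_n)\asymp\omega_n^{\alpha_0}$ for $\omega_n=\e^{y_n}$. Part (a) now follows from Theorem \ref{th:criterion}.

For (b), suppose that $K(x,\cdot)$ is a measure near $t=|x|$ for some $x\ne0$. It is smooth away from this point, so it equals $c\,\delta(t-|x|)$ plus a locally integrable function. Let $\chi\in\D(\R)$ equal $1$ near $|x|$. By the Riemann--Lebesgue lemma, the modulus of the Fourier transform of $\chi K(x,\cdot)$ tends to $|c|$ at infinity. By \eqref{eq:tail}, $(1-\chi)K(x,\cdot)$ has an integrable derivative, so its Fourier transform tends to $0$. In view of \eqref{eq:FT}, $\e^{-|x|A(\omega)}$ has a limit as $\omega\to\infty$. This is impossible, since $A(\omega_n)$ is bounded while $\limsup A(\omega)=\infty$.
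\end{proof}

\begin{remark}
The singularity on the axis found in \cite[Proposition 5.4]{BO} persists whenever $B<\infty$. The jump of $\partial_xK$ across $x=0$ is $2\partial_z\MK(0,t)$, which is analytic in $t>0$. By the contour argument of Theorem \ref{th:support}, it is the restriction to $t>0$ of $-\ML^{-1}(s\Psi(s)^2)$. It therefore has only isolated zeros, unless $s\Psi(s)^2$ is a polynomial. The latter happens only if $\Psi(s)^2=\tau+c/s$, that is, for the laws of Hooke, Newton and Maxwell.
\end{remark}

\section{Wave velocities}\label{sec:vel}

Throughout this section the model is dissipative. By \eqref{eq:KK}, whose proof also covers constant $E$, the function $\Psi(R)$ is non-increasing. Hence
\[
\rho=\lim_{R\to0}\Psi(R)^2\in(0,\infty]
\]
exists, and $\rho>\tau$ unless $E$ is constant. Following \cite[Definition 6.1]{BO}, we say that $F(x,t)$ has \emph{weak initial velocity} $v$ if $tF(\lambda t,t)$ converges in $\D'(\R)$ to a non-zero multiple of $\delta(\lambda-v)$ as $t\to0^+$. The \emph{weak equilibrium velocity} is defined in the same way with $t\to\infty$.

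For a probability measure $\pi_0$ on $\R$, call $\int(s-\I\omega)^{-1}\dif\pi_0(\omega)$, $\Re s>0$, its Cauchy transform. It is the Laplace transform of the characteristic function $\int\e^{\I\omega t}\dif\pi_0(\omega)$. We use two classical facts (see \cite[Chapter 3]{Ak} for the first).
\begin{itemize}
\item A holomorphic function $f$ on $\Re s>0$ with $\Re f\ge0$ and $Rf(R)\to1$ as $R\to\infty$ is the Cauchy transform of a probability measure.
\item If Cauchy transforms of probability measures converge at all $s>0$ to that of a probability measure, then the measures converge weakly, by Helly's theorem. Their characteristic functions then converge locally uniformly.
\end{itemize}
The next lemma is the usual bound for kernels of positive type; compare \cite{Pr}.

\begin{lemma}\label{lem:pd}
The Fourier transform $\hat K(\xi,t)$ of $K$ with respect to $x$ is continuous on $\R\times[0,\infty)$. For each $\xi$, it is the restriction to $t\ge0$ of the characteristic function of a probability measure with Cauchy transform $s/(s^2+\xi^2E(s))$. In particular, $|\hat K|\le1$.
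\end{lemma}
\begin{proof}
By Lemmas \ref{lem:sector} and \ref{lem:min}, $0\le\arg E(s)\le\arg s$ in the first quadrant. Hence $\Re(E(s)/s)>0$ for $\Re s>0$. Also $E(R)=O(R)$ as $R\to\infty$. The first fact above therefore applies to $(s+\xi^2E(s)/s)^{-1}$, which by \eqref{eq:sol} is the Fourier transform of $\tilde K(\cdot,s)$. The second fact gives joint continuity.
\end{proof}

For $d\in[0,1]$, let $K_d$ be the fundamental solution of the model $\sigma={}_0D_t^d\eps$. Then $K_0(\cdot,1)=\frac12(\delta_{-1}+\delta_1)$. For $d>0$, $K_d(\lambda,1)$ is one half of Mainardi's function of order $1-d/2$, evaluated at $|\lambda|$; see \cite{Ma}. For each $t>0$ the distribution $K(\cdot,t)$ is a continuous function near $x=0$, so the product $H(x)K(x,t)$ is well defined.

\begin{theorem}\label{th:velocity}
Let the model be dissipative.
\begin{enumerate}[label=\textup{(\alph*)}]
\item Put $\ell(t)=t/\Psi(1/t)$. Then $\ell(t)K(\ell(t)\lambda,t)\to K_d(\lambda,1)$ in $\MS'(\R)$, with $d=M_\eps-M_\sigma$ as $t\to0^+$ and with $d=m_\eps-m_\sigma$ as $t\to\infty$.
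\item $H(x)K(x,t)$ has weak equilibrium velocity $1/\sqrt\rho$, which is $0$ if $\rho=\infty$. If $\tau>0$, it has weak initial velocity $1/\sqrt\tau$.
\end{enumerate}
\end{theorem}
\begin{proof}
For $T,\ell>0$, the function $t\mapsto\hat K(\xi/\ell,Tt)$ is the characteristic function of a probability measure with Cauchy transform
\begin{equation}\label{eq:scaled}
\frac{s}{s^2+\xi^2(T/\ell)^2E(s/T)}.
\end{equation}

(a) Both values of $d$ lie in $[0,1]$ by \eqref{eq:theta}. For $\ell=\ell(T)$, Lemma \ref{lem:rv} gives
\[
(T/\ell)^2E(s/T)=E(s/T)/E(1/T)\to s^d.
\]
Hence $\hat K(\xi/\ell(T),T)\to\hat K_d(\xi,1)$ for every $\xi$. The convergence is bounded by Lemma \ref{lem:pd}, and (a) follows.

(b) Take $\ell=T$ in \eqref{eq:scaled}. For $s>0$ we have $E(s/T)\to v^2$, where $v=1/\sqrt\rho$ as $T\to\infty$ and $v=1/\sqrt\tau$ as $T\to0$. Hence $\hat K(\xi/T,T)\to\cos(v\xi)$ boundedly.

Let $\vphi\in\D(\R)$ and $\psi(\lambda)=\vphi(|\lambda|)$. Then $\hat\psi(\xi)=O(\xi^{-2})$, so $\hat\psi\in L^1$. Since $K$ is even in $x$, Parseval's formula gives
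\[
\bigl\langle TH(\lambda)K(\lambda T,T),\vphi(\lambda)\bigr\rangle=\frac1{4\pi}\int_\R\hat K(\xi/T,T)\hat\psi(\xi)\dif\xi.
\]
To justify this, mollify $\psi$. The mollifications converge uniformly near $0$ and in $C^\infty$ away from $0$, and their Fourier transforms converge in $L^1$. By dominated convergence, the right-hand side tends to $\frac14(\psi(v)+\psi(-v))=\frac12\vphi(v)$.
\end{proof}

Part (b) extends \cite[Theorem 6.2]{BO}, which assumes \eqref{T} and excludes the classical models, the exceptional models and the case $\rho=\infty$.

\section{Conclusion}

For distributed-order laws with positive weights, a non-negative loss modulus is exactly the condition under which the wave equation is well posed in the tempered distributions. The weaker condition $B<\infty$ is exactly the one under which it is well posed with exponential growth. We have not considered solutions of faster growth, and we do not claim that the constant $2+\sqrt2$ is optimal.

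The results of \cite{BO} on existence, uniqueness, support, analyticity behind the front and weak velocities all hold for every dissipative model. Smoothing at the front does not. It is decided by the attenuation \eqref{eq:A}, and a strictly positive loss modulus is not enough to ensure it. Under \eqref{T}, the critical Gevrey order is $1/\eta$, and an exceptional model with non-constant $E$ has a smooth front precisely when \eqref{eq:exc} holds.

\end{document}
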